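\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klem}[theorem]{Key Lemma}
\newtheorem{pro}[theorem]{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imagine}{Im}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title{\vspace{-1.2cm}\bf Suita's conjecture and its equality case\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Suita's conjecture, including the equality case, on an arbitrary open Riemann surface with a Green's function. Up to a constant factor, the Bergman kernel at a point is the infimum of $\int|\dbar h|^2$ over compactly supported functions $h$ with a prescribed simple pole there. After the substitution $|h|=2\sinh u$, the integrand becomes the sum of $|\nabla u|^2$, a square and an exact form. Stokes' formula then gives the inequality, and in the case of equality the remainder terms identify the conformal map into the disc. No $L^2$ estimate for the $\dbar$-equation, extension theorem or variation formula is used.
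\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Bergman kernel, Dirichlet integral, Green's function, logarithmic capacity, open Riemann surface, Suita conjecture}
\footnotetext{Mathematics Subject Classification. Primary 30C40; Secondary 30C85, 30F15, 32A25}

\section{Introduction}

Throughout, $X$ is an open Riemann surface with a (negative) Green's function $G(\cdot,\cdot)$. Fix $z_0\in X$ and a coordinate $w$ on a neighborhood $V$ of $z_0$, with $w(z_0)=0$. On $V$, write the Bergman kernel for holomorphic 1-forms as $K(z)|dw|^2$. The logarithmic capacity at $z_0$ is
$$
c_\beta(z_0):=\lim_{z\to z_0}\frac{e^{G(z,z_0)}}{|w(z)|}.
$$
In 1972, Suita \cite{Su} conjectured that
\begin{equation}\label{leq}
\pi K(z_0)\geq c_\beta^2(z_0),
\end{equation}
with equality only for the disc and the surfaces obtained from it by deleting a relatively closed polar set.

\medskip

Ohsawa \cite{O95} connected this problem with $L^2$ extension. The inequality was deduced from sharp extension theorems by B\l{}ocki \cite{Bl13} for planar domains and by Guan and Zhou \cite{GZ1} for Riemann surfaces. B\l{}ocki later found a proof by the tensor power trick \cite{Bl14} and a one-variable proof \cite{Bl17}. Berndtsson and Lempert \cite{BL} derived the inequality from the plurisubharmonic variation of Bergman kernels. Very recently, Chen \cite{Ch} obtained a short proof of a sharp extension theorem by iterating H\"ormander's estimate.

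\medskip

The equality case was settled by Guan and Zhou \cite{GZ3} with a general form of their extension theorem. Dong \cite{D} gave a second proof, based on the variation formula of Maitani and Yamaguchi \cite{MY}. Xu and Zhou \cite[Sec.~5.2]{XZ} gave a third, based on the concavity of minimal $L^2$ integrals, which is essentially due to Guan \cite{Gu}. For smoothly bounded planar domains, Deng, Huang and Liu \cite{DHL} recently recovered both parts of the conjecture from Hadamard's variation formulas. The last three arguments all follow the Bergman kernel through the sublevel sets
$$
X_\tau:=\{z\in X : G(z,z_0)<\Real\tau\},\qquad \Real\tau\leq 0,
$$
whose kernels we write near $z_0$ as $K_\tau(z)|dw|^2$.

\medskip

The purpose of this note is to obtain the inequality and the equality case together, from one computation on $X$ itself. We prove the result in the form given in \cite[Theorem 1.1]{D}.

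\begin{theorem}\label{main}
Inequality \eqref{leq} holds on every open Riemann surface $X$ with a Green's function, and the following four statements are equivalent:
\begin{enumerate}
\item[$(i)$] $\pi K(z_0)=c_\beta^2(z_0)$;
\item[$(ii)$] $X$ is biholomorphic to $\D\setminus P$, where $\D$ is the unit disc and $P$ is a relatively closed polar subset, possibly empty;
\item[$(iii)$] among the holomorphic 1-forms $F$ on $X$ with $F|_{z_0}=c_\beta(z_0)\,dw|_{z_0}$ and $\|F\|_{L^2}\leq\sqrt\pi$, the least norm equals $\sqrt\pi$;
\item[$(iv)$] $\log K_\tau(z_0)$ is harmonic on $\{\Real\tau<0\}$ or, what is the same, is an affine function of $\Real\tau$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] The substance of the theorem lies in \eqref{leq} and in $(i)\Rightarrow(ii)$. Normalize $w$ so that $G(\cdot,z_0)=\log|w|$ near $z_0$. Both assertions will follow from the estimate
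$$
\int_X|\dbar h|^2\ \geq\ \pi+\int_X\big|\nabla\big(u+G(\cdot,z_0)\big)\big|^2+\int_X\big(|\dbar h|-e^{-u}|\nabla u|\big)^2
$$
of Key Lemma \ref{key}. Here $h$ has compact support and equals $1/w$ near $z_0$, and $|h|=2\sinh u$. The substitution is suggested by the disc, where the extremal function is $h=1/w-\bar w$, so that $u=-\log|w|$.

\item[(b)] To our knowledge this estimate is new. Its proof consists of expanding a square and applying Stokes' formula. It works directly on an arbitrary surface, with no weights, no family of kernels and no boundary regularity. The rest of the argument uses only Weyl's lemma, Poincar\'e's inequality on a disc, and the classical facts (F1)--(F3) stated in Sec.~\ref{Sec2}.

\item[(c)] Several ingredients are borrowed. Lemma \ref{dual} is the method of orthogonal projection \cite{W}, and is a form of the classical relation between the Bergman kernel and the Green's function \cite{BS}. B\l{}ocki and Zwonek \cite{BZ} used its easy half to bound $K$ from above. Estimating an energy from below by exact forms built from $|h|$ and $\arg h$ is the method of free Lagrangians, developed for mappings between annuli in \cite{AIM, IO}. The quotient in Proposition \ref{modulus} is the one considered in \cite{D}. The final passage from $|f|=e^G$ to $(ii)$ is known \cite{Min, GZ3, DTZ}, and we include its proof for completeness.
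\end{enumerate}

Sec.~\ref{Sec2} fixes the notation and disposes of the easy implications. Sec.~\ref{Sec3} contains the Key Lemma, the inequality \eqref{leq} and the implication $(i)\Rightarrow(ii)$.

\section{Proofs of (i) $\Longleftrightarrow$ (iii), and (ii) $\Longrightarrow$ (iv) $\Longrightarrow$ (i)}\label{Sec2}

From now on $G:=G(\cdot,z_0)$ and $\D_r:=\{\zeta\in\mathbb C:|\zeta|<r\}$. A change of the coordinate $w$ multiplies $K(z_0)$, $K_\tau(z_0)$ and $c_\beta^2(z_0)$ by the same positive constant, and multiplies $c_\beta(z_0)\,dw|_{z_0}$ by a constant of modulus one. So Theorem \ref{main} does not depend on the choice of $w$. Near $z_0$ we have $G-\log|w|=\Real g$ with $g$ holomorphic. Replacing $w$ by $we^g$ and shrinking $V$, we assume once and for all that $w$ maps $V$ biholomorphically onto a disc $\D_{r_0}$ and that
\begin{equation}\label{normal}
G=\log|w|\ \text{ on }V,\qquad c_\beta(z_0)=1.
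\end{equation}
For $0<r<r_0$, put $Y_r:=X\setminus\{z\in V:|w(z)|<r\}$. The circle $\{|w|=r\}$ is oriented counterclockwise, which is opposite to its orientation as $\partial Y_r$.

In a local coordinate $z=x+iy$ we write $dv:=dx\wedge dy$, and $|\alpha|:=|a|$ if $\alpha=a\,dz$ or $\alpha=a\,d\bar z$. For real $u$ we have $|\nabla u|=2|\partial u|=2|\dbar u|$. The 2-forms $|\alpha|^2dv$, $|\nabla u|^2dv$ and $|\alpha||\nabla u|\,dv$ do not depend on the coordinate.

The square integrable $(1,0)$-forms make up a Hilbert space with inner product $\langle\alpha,\beta\rangle:=\frac i2\int_X\alpha\wedge\bar\beta$, so that $\|\alpha\|^2=\int_X|\alpha|^2dv$. Let $\mathcal H$ be the closed subspace of holomorphic forms. For $\alpha\in\mathcal H$, let $\alpha(z_0)$ denote the value of $\alpha/dw$ at $z_0$. There is a unique $k\in\mathcal H$ with $\langle\alpha,k\rangle=\alpha(z_0)$ for all $\alpha\in\mathcal H$, and the Bergman kernel is given by
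\begin{equation}\label{kernel}
K(z_0)=k(z_0)=\|k\|^2=\sup\{|\alpha(z_0)|^2:\alpha\in\mathcal H,\ \|\alpha\|\leq1\}.
\end{equation}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The Green's function is symmetric. The function $G(\cdot,a)$ is the largest negative subharmonic function on $X$ that is at most $\log|t|+O(1)$ in a coordinate $t$ centered at $a$. Away from $a$, it is the locally uniform limit of the Green's functions of an exhaustion of $X$ by smoothly bounded, relatively compact domains. See \cite{AS}.

\item[(F2)] A relatively closed polar subset of a disc has zero area and connected complement in the disc. It is removable for subharmonic functions that are bounded above \cite[Ch.~3]{R}, and for $L^2$ holomorphic functions \cite[\S VI]{Ca}.

\item[(F3)] The Green's function of a bounded planar domain tends to $0$ at every boundary point outside a polar set \cite[Sec.~4.4]{R}.
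\end{enumerate}

In the rest of this section we grant \eqref{leq}, which now reads $\pi K(z_0)\geq1$. Its proof in Sec.~\ref{Sec3} uses none of the implications below.

\begin{proof}[\bf Proof of $(i)\Longleftrightarrow(iii)$]
By \eqref{kernel}, the least norm of a form $F\in\mathcal H$ with $F(z_0)=1$ is $K(z_0)^{-1/2}$, and it is attained by $k/K(z_0)$. This number is at most $\sqrt\pi$, so it is the least norm in $(iii)$. It equals $\sqrt\pi$ exactly when $\pi K(z_0)=1$.
\end{proof}

\begin{proof}[\bf Proof of $(ii)\Longrightarrow(iv)$]
Using an automorphism of $\D$, we may take $X=\D\setminus P$ and $z_0=0$. By (F1), $G\geq\log|z|$. By (F2), $G$ extends to a negative subharmonic function on $\D$, so (F1) applied to $\D$ gives $G\leq\log|z|$. Thus we may take $w=z$, and $X_\tau=\D_r\setminus P$ with $r=e^{\Real\tau}$. By (F2) again, $X_\tau$ has the same Bergman kernel as $\D_r$. Hence $\log K_\tau(z_0)=-2\Real\tau-\log\pi$ whenever $\Real\tau\leq0$.
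\end{proof}

\begin{proof}[\bf Proof of $(iv)\Longrightarrow(i)$]
Since $K_\tau(z_0)$ depends only on $t:=\Real\tau$, the two formulations of $(iv)$ agree. If $t<\log r_0$, then by \eqref{normal} the disc $\{|w|<e^t\}$ is the connected component of $X_\tau$ that contains $z_0$. Therefore $\pi K_\tau(z_0)=e^{-2t}$ for these $t$, and by $(iv)$ for all $t<0$. As $X_\tau\subset X$, the extremal property \eqref{kernel} gives $\pi K(z_0)\leq\pi K_\tau(z_0)=e^{-2t}$. Letting $t\to0$ and using \eqref{leq}, we get $\pi K(z_0)=1$.
\end{proof}

\section{Proofs of Key Lemma \ref{key} and Theorem \ref{main}}\label{Sec3}

Call a smooth function $h:X\setminus\{z_0\}\to\mathbb C$ {\it admissible} if it equals $1/w$ near $z_0$ and vanishes outside a compact subset of $X$. An example is $1/w$ times a cut-off function. For admissible $h$, the form $\dbar h$ and its conjugate $\partial\bar h$ have compact support in $X\setminus\{z_0\}$.

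\begin{lemma}\label{dual}
There are admissible functions $h_n$ such that $\partial\bar h_n\to-\pi k$ in $L^2$. In particular, $\int_X|\dbar h_n|^2dv\to\pi^2K(z_0)$.
\end{lemma}

\begin{proof}
Fix an admissible $h$. For $\alpha\in\mathcal H$ and small $r$, Stokes' formula gives
$$
\langle\alpha,\partial\bar h\rangle=-\frac i2\int_{Y_r}d(h\alpha)=\frac i2\int_{|w|=r}\frac{\alpha}{w}=-\pi\alpha(z_0).
$$
Hence $\partial\bar h+\pi k\in\mathcal H^\perp$. Let $M:=\{\partial\bar\varphi:\varphi\in C_c^\infty(X\setminus\{z_0\})\}$. By Weyl's lemma, a square integrable $(1,0)$-form orthogonal to $M$ is holomorphic on $X\setminus\{z_0\}$, and being in $L^2$ it extends across $z_0$. Thus $M^\perp\subset\mathcal H$, that is, $\mathcal H^\perp$ lies in the closure of $M$. Write $\partial\bar h+\pi k=\lim\partial\bar\varphi_n$ and take $h_n:=h-\varphi_n$.
\end{proof}

\begin{klem}\label{key}
Let $h$ be admissible. Define $u\geq0$ by $|h|=2\sinh u$, and put $S:=|\dbar h|-e^{-u}|\nabla u|$. Then
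\begin{equation}\label{estimate}
\int_X|\dbar h|^2dv\ \geq\ \pi+\int_X\big(|\nabla(u+G)|^2+S^2\big)\,dv.
\end{equation}
\end{klem}

\begin{proof}
The function $u$ is locally Lipschitz on $X\setminus\{z_0\}$, is smooth where $h\neq0$, and vanishes outside a compact subset of $X$.

\medskip

Step {\bf 1}) {\it A pointwise inequality.} Where $h\neq0$, write locally $h=2e^{i\theta}\sinh u$ with $\theta$ real. The form $d\theta$ is single-valued. Since $\cosh u=e^{-u}+\sinh u$,
$$
e^{-i\theta}h_{\bar z}=2e^{-u}u_{\bar z}+E,\qquad\text{where}\quad E:=2(u+i\theta)_{\bar z}\,\sinh u.
$$
The triangle inequality shows that $|E|\geq|S|$. Now take the squared modulus of both sides, using
$$
2e^{-u}\sinh u=1-e^{-2u},\qquad 4\Real\big(u_z\,(u+i\theta)_{\bar z}\big)\,dv=|\nabla u|^2dv-du\wedge d\theta.
$$
The result is
\begin{align*}
|\dbar h|^2dv&=e^{-2u}|\nabla u|^2dv+(1-e^{-2u})\big(|\nabla u|^2dv-du\wedge d\theta\big)+|E|^2dv\\
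&=\big(|\nabla u|^2+|E|^2\big)\,dv-d\omega,
\end{align*}
where
$$
\omega:=q(u)\,d\theta=\frac{q(u)}{4\sinh^2u}\,\Imagine(\bar h\,dh),\qquad q(s):=s-\frac{1-e^{-2s}}{2}.
$$
As $q(0)=q'(0)=0$, the quotient $q(s)/\sinh^2s$ is smooth at $s=0$. So the second expression for $\omega$ defines a locally Lipschitz 1-form on all of $X\setminus\{z_0\}$, which vanishes on $\{h=0\}$. The derivatives of a Lipschitz function vanish almost everywhere on its zero set, so $dh$, $du$ and $d\omega$ vanish almost everywhere on $\{h=0\}$. Consequently,
\begin{equation}\label{pointwise}
|\dbar h|^2dv\ \geq\ \big(|\nabla u|^2+S^2\big)\,dv-d\omega\qquad\text{almost everywhere on }X.
\end{equation}

\medskip

Step {\bf 2}) {\it Stokes' formula.} Take $r$ so small that $h=1/w$ for $0<|w|\leq r$. On the circle $\{|w|=r\}$ we have $\theta=-\arg w$ and $u=T$, where $2\sinh T=1/r$. Hence
$$
\int_{Y_r}d\omega=-q(T)\int_{|w|=r}d\theta=2\pi T-\pi(1-e^{-2T}),
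$$
and integrating \eqref{pointwise} over $Y_r$ yields
\begin{equation}\label{stokes}
\int_X|\dbar h|^2dv\ \geq\ \pi(1-e^{-2T})+\Big(\int_{Y_r}|\nabla u|^2dv-2\pi T\Big)+\int_{Y_r}S^2dv.
\end{equation}

\medskip

Step {\bf 3}) {\it Dirichlet's principle.} We have
\begin{equation}\label{green}
\int_{Y_r}\nabla u\cdot\nabla G\,dv=-2\pi T,\qquad\int_{Y_r}|\nabla G|^2dv\leq2\pi\log\frac1r.
\end{equation}
The first relation is Green's formula, since $G$ is harmonic on $Y_r$ and equals $\log|w|$ near $\partial Y_r$. For the second, let $G_j$ be the Green's functions with pole $z_0$ of an exhaustion $\{\Omega_j\}$ as in (F1). Green's formula gives
$$
\int_{Y_r\cap\Omega_j}|\nabla G_j|^2dv=-\int_{|w|=r}G_j\,\frac{\partial G_j}{\partial|w|}\,|dw|\longrightarrow2\pi\log\frac1r,
$$
and Fatou's lemma applies.

Since $1/r=2\sinh T<e^T$, it follows from \eqref{green} that
$$
\int_{Y_r}|\nabla(u+G)|^2dv\ \leq\ \int_{Y_r}|\nabla u|^2dv-2\pi T.
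$$
Insert this into \eqref{stokes} and let $r\to0$. Then $T\to\infty$, and \eqref{estimate} follows by monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of the inequality \eqref{leq}]
Applying Key Lemma \ref{key} to the functions $h_n$ of Lemma \ref{dual}, we get $\pi^2K(z_0)\geq\pi$. In view of \eqref{normal}, this is \eqref{leq}.
\end{proof}

In the case of equality, both remainder terms in \eqref{estimate} must tend to zero along the same sequence. This determines the modulus of $k$.

\begin{pro}\label{modulus}
If $(i)$ holds, then $f:=\pi k/(2\partial G)$ is a holomorphic function on $X$ with $|f|=e^G$.
\end{pro}

\begin{proof}
As a quotient of two non-zero meromorphic 1-forms, $f$ is a meromorphic function on $X$. Since $\pi k(z_0)=\pi K(z_0)=1$ and $2\partial G=dw/w$ on $V$, we have $f=w+O(w^2)$ near $z_0$.

Take $h_n$ from Lemma \ref{dual}, and let $u_n$ and $S_n$ be the corresponding functions in Key Lemma \ref{key}. By $(i)$, the left side of \eqref{estimate} tends to $\pi$. Hence $\nabla(u_n+G)\to0$ and $S_n\to0$ in $L^2$. After passing to a subsequence, we have almost everywhere
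$$
|\dbar h_n|\to\pi|k|,\qquad|\nabla u_n|\to|\nabla G|,\qquad|\dbar h_n|-e^{-u_n}|\nabla u_n|\to0.
$$
The zeros of $k$ and of $\partial G$ are isolated. So $e^{-u_n}\to\pi|k|/|\nabla G|=|f|$, and $u_n+G$ converges to the finite limit $G-\log|f|$, almost everywhere.

Let $B\Subset X\setminus\{z_0\}$ be a coordinate disc, and let $m_n$ be the mean of $u_n+G$ over $B$. By Poincar\'e's inequality, $u_n+G-m_n\to0$ in $L^2(B)$, hence almost everywhere on $B$ along a subsequence. It follows that $G-\log|f|$ is almost everywhere equal to a constant on $B$. The constant is independent of $B$, because $X\setminus\{z_0\}$ is connected. It is zero, because $G-\log|f|\to0$ at $z_0$. Thus $|f|=e^G<1$ almost everywhere. So $f$ has no poles, and $|f|=e^G$ everywhere by continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Only $(i)\Rightarrow(ii)$ remains. Let $f:X\to\D$ be the function of Proposition \ref{modulus}. For $a\in X\setminus\{z_0\}$, put
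$$
g_a:=\log\left|\frac{f-f(a)}{1-\overline{f(a)}f}\right|.
$$
By (F1), $g_a\leq G(\cdot,a)$. Since $f(z_0)=0$ and the Green's function is symmetric,
$$
g_a(z_0)=\log|f(a)|=G(a,z_0)=G(z_0,a).
$$
So the subharmonic function $g_a-G(\cdot,a)$ on $X\setminus\{a\}$ attains its maximum $0$, and therefore vanishes identically. In particular $g_a$ is finite on $X\setminus\{a\}$, which means that $f(z)\neq f(a)$ for $z\neq a$. As $a\neq z_0$ was arbitrary, $f$ is injective.

Thus $f$ is a biholomorphism onto a domain $\Omega\subset\D$ whose Green's function with pole $0$ is $\log|\zeta|$. This function has a negative limit at every point of the relatively closed set $P:=\D\cap\partial\Omega$, so $P$ is polar by (F3). Finally, $\Omega$ is open and closed in $\D\setminus P$, which is connected by (F2). Hence $\Omega=\D\setminus P$.
\end{proof}

\end{document}
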